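\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Truncated identities for modular forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
The inequalities of Andrews--Merca and Guo--Zeng say that the tails of certain theta series, multiplied by a partition generating function, have coefficients of constant sign. We replace the theta series by an arbitrary holomorphic modular form with integer coefficients that vanishes at $q=1$. If the part $1$ occurs in at least two colors, then infinitely many truncations have constant sign, and they have positive density exactly when the form is a unary theta series or a noncuspidal form of weight at least $2$. For $d$-colored partitions this gives an infinite family of inequalities for every $d$, while a positive proportion of the truncations have constant sign only for $d=1$ and $d=3$.

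\section{Introduction}
Put $(a;q)_\infty=\prod_{n\geqslant0}(1-aq^n)$. The generating function of the partition numbers $p(n)$ is the reciprocal of Euler's series
\[
(q;q)_\infty=1-q-q^2+q^5+q^7-\cdots,
\]
and this gives the classical recurrence for $p(n)$. Andrews and Merca \cite{AM} found that breaking off the recurrence turns it into an inequality: for $n,\ell\geqslant1$,
\[
(-1)^{\ell-1}\sum_{j=0}^{\ell-1}(-1)^j\Big(p\big(n-j(3j+1)/2\big)-p\big(n-(j+1)(3j+2)/2\big)\Big)\geqslant0.
\]
Guo and Zeng \cite{GZ} obtained such inequalities from Gauss' series
\[
\varphi(-q)=\sum_{j\in\Z}(-1)^jq^{j^2}=\frac{(q;q)_\infty}{(-q;q)_\infty},\qquad
\psi(-q)=\sum_{j\geqslant0}(-q)^{j(j+1)/2}=\frac{(q^2;q^2)_\infty}{(-q;q^2)_\infty},
\]
whose reciprocals count overpartitions and partitions with distinct odd parts. They conjectured analogues for Jacobi's triple product, as did Andrews and Merca, and for $(q;q)_\infty^3$. The first was proved by Mao \cite{Mao} and Yee \cite{Yee}, the second by Mao \cite{Mao} and He, Ji and Zang \cite{HJZ}. Chan, Ho and Mao \cite{CHM} treated the quintuple product. Recently Ding and Sun \cite{DS} proved Merca's stronger conjecture on the triple product, which has fewer factors in the denominator; see also Zhou \cite{Zhou}. Wang and Yee \cite{WY} studied Hecke--Rogers double series, truncated in a summation index rather than by degree.

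The results on truncation by degree just listed all concern theta series, and already $(q;q)_\infty^2=1-2q-q^2+2q^3+q^4+2q^5-\cdots$ behaves differently. If $p_2(n)$ counts $2$-colored partitions, then
\[
p_2(n)-2p_2(n-1)-p_2(n-2)+2p_2(n-3)+p_2(n-4)
\]
equals $-2$ at $n=5$ and is positive for large $n$. Which modular forms have truncation inequalities, and how many do they have? This paper takes up that question.

Let $q=e(z)=e^{2\pi iz}$. A \emph{modular form} will mean a form of weight $k\in\{\frac12,1,\frac32,\dots\}$ on a congruence subgroup, holomorphic in the upper half-plane and at the cusps, with the theta multiplier if $k\notin\Z$. It is a \emph{unary theta series} if $k=\nu+\frac12$ with $\nu\in\{0,1\}$ and it is a finite sum of series $\sum_{j\in\Z}\vartheta(j)j^\nu q^{\alpha j^2}$, with $\vartheta$ periodic and $\alpha>0$ rational. Throughout the paper,
\[
f(q)=\sum_{n\geqslant0}a_nq^n,\qquad g(q)=\sum_{n\geqslant0}b(n)q^n=\prod_{n\geqslant1}\frac1{(1-q^n)^{c(n)}}
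\]
satisfy the following conditions.
\begin{itemize}
\item The $a_n$ are integers, $a_0\neq0$, and $F(z)=q^hf(q)$ is a modular form of weight $k$ for some rational $h\geqslant0$. Moreover $f(q)\to0$ as $q\to1^-$, that is, $F$ vanishes at the cusp $0$.
\item The $c(n)$ form a periodic sequence of nonnegative integers, and the $n$ with $c(n)>0$ have greatest common divisor $1$.
\end{itemize}
Thus $b(n)$ counts the partitions of $n$ in which a part $m$ comes in $c(m)$ colors; we put $b(n)=0$ for $n<0$. Write
\[
\T_N(q)=\sum_{j>N}a_jq^j.
\]
We call $N$ \emph{definite} if the coefficients of $g\T_N$ are all nonnegative or all nonpositive. In the basic case $g=1/f$, this says that the truncated recurrence
\begin{equation}\label{eq:rec}
\sum_{j=0}^Na_jb(n-j)=-\sum_{j>N}a_jb(n-j)\qquad(n\geqslant1)
\end{equation}
never changes sign. Our first result is that such inequalities do not require theta series.

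\begin{thm}\label{thm:1}
Let $c(1)\geqslant2$. There are integers $N_1<N_2<\cdots$ such that
\[
(-1)^i\sum_{j>N_i}a_jb(n-j)>0\qquad\text{for all $i\geqslant1$ and $n>N_i$.}
\]
If $F$ is a cusp form, they can be chosen with $N_{i+1}-N_i=O(\sqrt{N_i})$.
\end{thm}

\begin{cor}\label{cor:2}
Let $d\geqslant2$, let $f$ be one of $(q;q)_\infty^d$, $\varphi(-q)^d$, $\psi(-q)^d$, and let $g=1/f$. There are integers $N_1<N_2<\cdots$ such that, for $n,i\geqslant1$,
\[
(-1)^{i-1}\sum_{j=0}^{N_i}a_jb(n-j)\geqslant0,
\]
with strict inequality if $n>N_i$. For $(q;q)_\infty^d$ one can take $N_i=O(i^2)$. For example, Ramanujan's $\tau$-function and the number $p_{24}(n)$ of $24$-colored partitions satisfy infinitely many inequalities
\[
(-1)^{i-1}\sum_{j=0}^{N_i}\tau(j+1)\,p_{24}(n-j)\geqslant0\qquad(n\geqslant1).
\]
\end{cor}

The next two theorems decide when the definite truncations are abundant.

\begin{thm}\label{thm:3}
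The definite $N$ have positive lower density in each of the following cases:
\begin{itemize}
\item[\rm(i)] $F$ is a unary theta series;
\item[\rm(ii)] $F$ is not a cusp form, $k\geqslant2$, and $c(1)\geqslant2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:4}
Suppose that $F$ is not a unary theta series, and that $F$ is a cusp form or $k<2$. Then, for every $K$ and all $N$ outside a set of density zero, $\T_N(q)$ changes sign at least $K$ times in $0<q<1$. For these $N$ the coefficients of $g\T_N$ change sign at least $K$ times, whatever $g$ is. In particular, the definite $N$ have density zero.
\end{thm}

\begin{cor}\label{cor:5}
If $F$ is a cusp form, then the definite $N$ have positive upper density if and only if $F$ is a unary theta series. For $g=1/f$ and $d\geqslant1$, the definite $N$ have positive lower density
\begin{itemize}
\item for $f=(q;q)_\infty^d$ if $d=1$ or $d=3$,
\item for $f=\varphi(-q)^d$ and $f=\psi(-q)^d$ if $d=1$ or $d\geqslant4$,
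\end{itemize}
and they have density zero for every other $d$.
\end{cor}

So, among cusp forms, a theorem covering all truncations can exist only for a theta series, and no change of denominator avoids this. Some condition on $c(1)$ is needed in Theorems \ref{thm:1} and \ref{thm:3}(ii). Indeed, the coefficients of $\varphi(-q)^4$ alternate strictly in sign, so for this form no $N$ is definite when $c(1)=0$.

The points $N_i$ are selected as in Riesz's rising sun lemma, and their spacing comes from a Voronoi identity and a classical oscillation argument \cite{CN1,CN2}. For the triple product, positivity of all late tails was first obtained by analytic estimates in \cite{DS0}; Theorem \ref{thm:3}(i) is in that spirit. The plan of Theorem \ref{thm:4}, to find real zeros from a random model at many scales, follows Baker and Montgomery's work on Fekete polynomials \cite{BM}. The model in Section 4 is of the kind used by Heath-Brown \cite{HB} and by Lester and Yesha \cite{LY}, and Lemma \ref{lem:sqfree} is close to a mean value estimate of Saha \cite{Saha}.

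\section{Proof of Theorem \ref{thm:1}}
Write $z=\xi+iy$. Implied constants may depend on $f$ and $g$, and $\kappa$ denotes a positive constant. We need two standard consequences of modularity.

First, for $y\leqslant1/4$ the arcs $|v\xi-u|\leqslant\sqrt y$, with $\gcd(u,v)=1$ and $1\leqslant v\leqslant y^{-1/2}$, cover the real line. On such an arc, a matrix in $SL_2(\Z)$ with bottom row $(v,-u)$ sends $z$ to a point of imaginary part at least $1/2$. Hence any modular form $F$ of weight $k$ and level $L$ satisfies
\begin{equation}\label{eq:farey}
F(z)=C_{u/v}(vz-u)^{-k}+O(y^{-k/2})\ll|vz-u|^{-k}
\end{equation}
there. The number $|C_{u/v}|$ depends only on $(u,v)$ modulo $L$, and all $C_{u/v}$ vanish exactly when $F$ is a cusp form.

Second, since our $F$ vanishes at the cusp $0$,
\begin{equation}\label{eq:G}
F(z)=(z/i)^{-k}G(-1/z),\qquad G(z)=\sum_{n\geqslant1}\tilde a_n\,e(nz/w).
\end{equation}
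Here the $\tilde a_n$ are real, and $w$ is a positive integer for which $G(wz)$ is a modular form on a group $\Gamma_1(L')$. The form $G$ is cuspidal if and only if $F$ is. By Poisson summation, it is a unary theta series if and only if $F$ is. Applying \eqref{eq:farey} to $G$ gives $G(z)\ll y^{-k}e^{-\kappa y}$, and so
\begin{equation}\label{eq:decay}
F(z)\ll|z|^ky^{-k}e^{-\kappa y/|z|^2}.
\end{equation}
As $|1-q|\asymp|z|$ for $|\xi|\leqslant1/2$ and $y\leqslant1$, it follows that
\begin{equation}\label{eq:cauchy}
f(q)(1-q)^{-j}\ll_j y^{-k-j/2}\qquad(j\geqslant0,\ y\leqslant1).
\end{equation}

Put
\[
A(m)=\sum_{j\leqslant m}a_j,\qquad S(m)=\sum_{j\leqslant m}A(j),\qquad S^*(x)=\max_{m\leqslant x}|S(m)|.
\]
Note that $S(m)=0$ for $m<0$, and $S^*(x)\geqslant|a_0|\geqslant1$ for $x\geqslant0$.

\begin{lem}\label{lem:sun}
Let $c(1)\geqslant2$. There is a constant $K\geqslant2$ with the following property. Suppose that $M\geqslant1$ and
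\[
A(M)\geqslant\lambda\geqslant KS^*(4M)/M.
\]
Let $N$ be the largest integer at which $S(m)-\lambda m$ attains its maximum on $[M,4M]$. Then
\begin{equation}\label{eq:NM}
\lambda(N-M)\leqslant S(N)-S(M)\leqslant2S^*(4M),
\end{equation}
and the coefficient of $q^n$ in $g\T_N$ is negative for every $n>N$.
\end{lem}

\begin{proof}
Maximality gives \eqref{eq:NM}, and hence $N\leqslant2M$. Also $A(N)\geqslant\lambda$, by hypothesis if $N=M$ and by comparison with $N-1$ otherwise.

Fix $r\geqslant2k+4$. Since $c$ is periodic and $c(1)>0$, there are pairwise coprime $n_1,\dots,n_r>1$ with $c(n_i)>0$. Set
\[
P(q)=\frac1{(1-q)^2(1-q^{n_1})\cdots(1-q^{n_r})}.
\]
The series $g/P$ has nonnegative coefficients and constant term $1$, so it suffices to treat $P\T_N$.

For $N<m\leqslant4M$, the coefficient of $q^m$ in $\T_N/(1-q)^2$ is
\[
S(m)-S(N)-(m-N)A(N)\leqslant S(m)-S(N)-\lambda(m-N)<0.
\]
This settles the range $N<n\leqslant4M$.

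Now let $n>4M$, so that $n-N>n/2$. We have
\[
\T_N=f-A(N)q^N-(1-q)S(N-1)q^{N-1}-(1-q)^2\sum_{m\leqslant N-2}S(m)q^m.
\]
The function $P$ has a pole of order $r+2$ at $1$, and its other poles are simple. So the coefficients of $q^m$ in $P$, $(1-q)P$ and $(1-q)^2P$ are $\gg m^{r+1}$, $O(m^r)$ and $O(m^{r-1})$, respectively. Moreover $P(q)\ll y^{-1}|1-q|^{-r-2}$. By \eqref{eq:cauchy} and Cauchy's estimate at $y=1/n$, the coefficient of $q^n$ in $Pf$ is $O(n^{k+2+r/2})=O(n^r)$. Therefore
\[
[q^n]P\T_N\leqslant-\kappa\lambda n^{r+1}+O\big(S^*(4M)n^r\big)\leqslant\lambda n^{r+1}\big(-\kappa+O(1/K)\big),
\]
which is negative if $K$ is large enough.
\end{proof}

We claim that $A(M)\geqslant KS^*(4M)/M$ for infinitely many $M$. Suppose not. If $S$ is bounded, then $A(M)\leqslant0$ for large $M$, since $A(M)$ is an integer. Then $S$ is eventually constant and $f$ is a nonzero polynomial, contrary to \eqref{eq:decay}.

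So $S$ is unbounded. As it has polynomial growth, there are $B\geqslant1$ and arbitrarily large $x$ with $S^*(8x)\leqslant BS^*(x)$. Choose $m\leqslant x$ with $|S(m)|=S^*(x)$; these $m$ tend to infinity. Then
\[
A(M)\leqslant2KB|S(m)|/m\qquad(m/2\leqslant M\leqslant2m).
\]
Put $\delta=1/(4KB)$. If $S(m)>0$, then $S\geqslant S(m)/2$ on $[m-\delta m,m]$. If $S(m)<0$, then $S\leqslant S(m)/2$ on $[m,m+\delta m]$. Fix $j>2k+2$, put $\ell=\lfloor\delta m/(2j)\rfloor$, and let $n$ be the largest integer in the interval just found. The coefficient of $q^n$ in
\[
(1+q+\cdots+q^{\ell-1})^j\sum_{i\geqslant0}S(i)q^i=\frac{(1-q^\ell)^jf(q)}{(1-q)^{j+2}}
\]
has modulus at least $\ell^j/2\gg m^j$. But it is $O(m^{k+1+j/2})$ by \eqref{eq:cauchy}. This contradiction proves the claim. Lemma \ref{lem:sun}, applied to $f$ and to $-f$, now gives the first assertion of the theorem.

For the second assertion, let $\omega_n=4\pi\sqrt{n/w}$, and for integers $\rho\geqslant0$ put
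\[
A_\rho(x)=\frac1{\rho!}\sum_{n+h\leqslant x}a_n(x-n-h)^\rho,\qquad
B_{n,\rho}(x)=\frac{(wx/n)^{(k+\rho)/2}}{(2\pi)^\rho}J_{k+\rho}(\omega_n\sqrt x),
\]
where $J$ is the Bessel function. The Laplace transforms of these functions are
\begin{equation}\label{eq:laplace}
\int_0^\infty A_\rho(x)e(xz)\,dx=\frac{F(z)}{(-2\pi iz)^{\rho+1}},\qquad
\int_0^\infty B_{n,\rho}(x)e(xz)\,dx=\frac{(z/i)^{-k}e(-n/(wz))}{(-2\pi iz)^{\rho+1}}.
\end{equation}
For $x\geqslant1$ we have
\begin{equation}\label{eq:bessel}
B_{n,\rho}(x)=C_\rho\,n^{-\frac{k+\rho}2-\frac14}x^{\frac{k+\rho}2-\frac14}\Big(\cos(\omega_n\sqrt x-\phi_\rho)+O_\rho\big((nx)^{-1/2}\big)\Big),
\end{equation}
with constants $C_\rho>0$ and $\phi_\rho$. The corresponding upper bound holds for all $x>0$.

Let $F$ be a cusp form. Parseval's formula and \eqref{eq:farey} give $\sum_{n\leqslant x}\tilde a_n^2\ll x^k$. So for $\rho\geqslant1$ the series $\sum\tilde a_nB_{n,\rho}(x)$ converges absolutely, and by \eqref{eq:G} and \eqref{eq:laplace} its sum is $A_\rho(x)$. Since $S(m)=A_1(m+1+h)$, we get
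\begin{equation}\label{eq:Sbound}
S^*(x)\ll x^{k/2+1/4}.
\end{equation}
Next fix $\rho$ so large that the first nonzero term, say $n=n_0$, dominates. Then
\[
A_\rho(x)=Cx^{\frac{k+\rho}2-\frac14}\big(\cos(\omega_{n_0}\sqrt x-\phi_\rho)+E(x)\big),
\]
where $C\neq0$ and $|E(x)|\leqslant1/2$ for large $x$. Given a large $X$, take $x\geqslant X+h+1$ with $x=X+O(\sqrt X)$ at which the cosine is $1$ or $-1$, and put $\ell=2\pi\sqrt x/\omega_{n_0}$. The numbers $A_\rho(x+j\ell)$, $0\leqslant j\leqslant\rho$, alternate in sign and have modulus $\gg X^{(k+\rho)/2-1/4}$. For one of the two choices of the cosine, therefore,
\[
\int_{[0,\ell]^\rho}A_0(x+t_1+\cdots+t_\rho)\,dt=\sum_{j=0}^\rho(-1)^{\rho-j}\binom\rho jA_\rho(x+j\ell)\gg X^{\frac{k+\rho}2-\frac14}.
\]
Hence $A(M)\geqslant\lambda=\kappa X^{k/2-1/4}$ for some $M\geqslant X$ with $M=X+O(\sqrt X)$. By \eqref{eq:Sbound}, Lemma \ref{lem:sun} applies, and \eqref{eq:NM} gives $N=X+O(\sqrt X)$. The same holds for $-f$, and the proof is complete.

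\section{Proof of Theorem \ref{thm:3}}
\noindent{\it Case} (i). Grouping the exponents by square class, we write
\[
F=\text{constant}+\sum_{d\in\mathcal D}\sum_{j\geqslant1}\vartheta_d(j)j^\nu q^{\alpha_dj^2}.
\]
Here $\mathcal D$ is a finite set of squarefree integers and $\alpha_d/d$ is the square of a rational number. Each $\vartheta_d$ is nonzero, has period $\ell$, and satisfies $\vartheta_d(-j)=(-1)^\nu\vartheta_d(j)$. Its values are rational because the $a_n$ are.

The mean $\mu_d$ of $\vartheta_d$ is zero. For $\nu=1$ this follows from parity. For $\nu=0$ we have $F(iy)=\sum_d\mu_d(8\alpha_dy)^{-1/2}+O(1)$ as $y\to0$. So $\sum\mu_d/\sqrt{\alpha_d}=0$, and the numbers $1/\sqrt{\alpha_d}$ are linearly independent over $\mathbb Q$.

Choose distinct $n_1,\dots,n_r$ with $r\geqslant4$ and $c(n_i)>0$, containing two disjoint subsets of greatest common divisor $1$. This is possible because $c$ is periodic. Apart from $q=1$, the poles of $P(q)=\prod_i(1-q^{n_i})^{-1}=\sum\beta(m)q^m$ have order at most $r-2$. Thus
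\begin{equation}\label{eq:beta}
\beta(m)=\beta_0m^{r-1}+\beta_1m^{r-2}+O\big((m+1)^{r-3}\big)\qquad(m\geqslant0),
\end{equation}
with $\beta_0>0$.

Fix $d$ and drop it from the notation. Starting just after a suitable minimum of the partial sums of $\vartheta$, we find a residue class of $J$ modulo $\ell$ in which $\vartheta(J)>0$ and
\[
\Theta(i)=\vartheta(J)+\cdots+\vartheta(J+i)\geqslant0\qquad(i\geqslant0).
\]
The sequence $\Theta$ is periodic, with mean $\overline\Theta>0$. We claim that, for large $J$ in this class, $P(q)\sum_{j\geqslant J}\vartheta(j)j^\nu q^{\alpha j^2-h}$ has nonnegative coefficients. These coefficients are
\[
\Sigma=\sum_{i\geqslant0}\vartheta(J+i)(J+i)^\nu\beta\big(m-\alpha(2Ji+i^2)\big)\qquad(m\geqslant0),
\]
where $\beta$ vanishes off the nonnegative integers. If $m<2\alpha J$, only $i=0$ contributes and $\Sigma\geqslant0$.

Let $m\geqslant2\alpha J$, and put $W_s(x)=(J+x)^\nu\big(m-\alpha(2Jx+x^2)\big)_+^s$ for $x\geqslant0$. This function is supported on $x\ll\sqrt m$. Both it and its derivative have a bounded number of intervals of monotonicity. The error term in \eqref{eq:beta} contributes $O(\sqrt m(J+\sqrt m)^\nu m^{r-3})$ to $\Sigma$. By partial summation, the term in $\beta_1$ contributes $O(\sup W_{r-2})=O((J+\sqrt m)^\nu m^{r-2})$. Hence, with $W=W_{r-1}$,
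\[
\Sigma=\beta_0\Sigma'+o(J^\nu m^{r-1}),\qquad\Sigma'=\sum_{i\geqslant0}\Theta(i)\big(W(i)-W(i+1)\big),
\]
uniformly in $m$ as $J\to\infty$. A second partial summation gives
\[
\Sigma'=\overline\Theta\,W(0)+O(\sup|W'|)=J^\nu m^{r-1}\Big(\overline\Theta+O\big(J^{-1}+Jm^{-1}+m^{-1/2}\big)\Big).
\]
So $\Sigma>0$ if $m\geqslant KJ$, where $K$ is a large constant and $J$ is large. If $2\alpha J\leqslant m<KJ$, then only boundedly many $i$ contribute, and
\[
W(i)=J^\nu\big((m-2\alpha Ji)_+^{r-1}+o(m^{r-1})\big).
\]
The main term is nonincreasing in $i$ and $\Theta\geqslant0$. Keeping only $i=0$, we get $\Sigma'\geqslant J^\nu m^{r-1}(2\alpha\vartheta(J)/K-o(1))$. This proves the claim.

Since $g/P$ has nonnegative coefficients, a large $N$ is definite whenever, for every $d\in\mathcal D$, the integer $\lfloor\sqrt{(N+h)/\alpha_d}\rfloor+1$ lies in the class chosen for $\vartheta_d$. The sequence $t\sqrt{N+h}$ is equidistributed modulo $1$ for every $t\neq0$. By Weyl's criterion and the independence of the $1/\sqrt{\alpha_d}$, these $N$ have density $\ell^{-|\mathcal D|}$.

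\medskip\noindent{\it Case} (ii). We first show that, for $0<\delta\leqslant1$ and $y\leqslant1/4$,
\begin{equation}\label{eq:low}
\int_{|\xi|\leqslant\delta}\frac{|F(z)|^2}{|z|^2}\,d\xi\ll y^{1-2k}(\delta+\sqrt y).
\end{equation}
On an arc with $u\neq0$ we have $|\xi|\geqslant|u|/(2v)$, so only $v\geqslant1/(2\delta)$ occurs. By \eqref{eq:farey} and $k\geqslant2$, these arcs contribute
\[
\ll\sum_{v\geqslant1/(2\delta)}\sum_{u\neq0}\frac{v^2}{u^2}\,v^{-2k}y^{1-2k}\ll\delta y^{1-2k}.
\]
By \eqref{eq:decay}, the arc around $0$ contributes $O(y^{-k-1/2})=O(y^{3/2-2k})$. This proves \eqref{eq:low}.

Let $D_\ell(M)=S(M+\ell)-S(M)$ for $M\in\Z$, so that
\[
\sum_MD_\ell(M)q^{M+\ell}=\frac{f(q)(1-q^\ell)}{(1-q)^2}.
\]
Apply Parseval's formula with $y=1/X$, use $|1-q^\ell|/|1-q|\ll\min(\ell,1/|\xi|)$, and apply \eqref{eq:low} in dyadic ranges of $\xi$. For $1\leqslant\ell\leqslant X$ we obtain
\begin{equation}\label{eq:D}
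\sum_{M\leqslant X}D_\ell(M)^2\ll X^{2k-1}(\ell+\ell^2X^{-1/2})\ll X^{2k-1}\ell^{3/2}.
\end{equation}
Put $D_j^*(M)=\max_{1\leqslant\ell\leqslant2^j}|D_\ell(M)|$. Writing $\ell$ in binary shows that
\[
D_j^*(M)\leqslant\sum_{i=0}^j\Big(\sum_{0\leqslant t<2^{j-i}}D_{2^i}(M+t2^i)^2\Big)^{1/2}.
\]
So Minkowski's inequality and \eqref{eq:D} give
\begin{equation}\label{eq:Dmax}
\sum_{M\leqslant X}D_j^*(M)^2\ll X^{2k-1}2^{3j/2}\qquad(2^j\leqslant2X).
\end{equation}
For $-2^{j-1}\leqslant M<0$ we have $D_j^*(M)\geqslant S^*(2^{j-1})$. Hence \eqref{eq:Dmax} implies that $S^*(X)\ll X^{k-1/4}$.

Next choose $u/v$ with $C_{u/v}\neq0$, and let $x=e^{-1/Y}$ with $Y$ large. By \eqref{eq:farey} and \eqref{eq:decay},
\[
\sum_M|A(M)|x^M\geqslant\tfrac12|f(e(u/v)x)|\gg Y^k,\qquad\sum_MA(M)x^M=\frac{f(x)}{1-x}=o(1).
\]
Thus $\sum\max(A(M),0)x^M\gg Y^k$. We now use Cauchy's inequality and the case $\ell=1$ of \eqref{eq:D}. If $\eta>0$ is small, the terms with $M<\eta Y$, with $M>Y/\eta$, or with $A(M)<\eta Y^{k-1}$ make up at most half of this sum, and the remaining terms are $\gg Y$ in number. So there is a $\delta>0$ such that, for all large $X$, at least $\delta X$ integers $M\in[\delta X,X]$ satisfy
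\[
A(M)\geqslant\lambda=\delta X^{k-1}.
\]
Since $S^*(4M)/M\ll X^{k-5/4}$, Lemma \ref{lem:sun} assigns to each such $M$ a definite $N\in[M,2M]$. If $2^{j-1}<N-M\leqslant2^j$, then $D_j^*(M)\geqslant\lambda2^{j-1}$ by \eqref{eq:NM}. By \eqref{eq:Dmax}, the number of our $M$ with $N-M>2^{j_0}$ is
\[
\ll\sum_{j>j_0}\lambda^{-2}4^{-j}X^{2k-1}2^{3j/2}\ll\delta^{-2}2^{-j_0/2}X.
\]
This is less than $\delta X/2$ for a suitable constant $j_0$. The other $M$ produce at least $\delta X/(2^{j_0+1}+2)$ distinct definite $N\leqslant2X$, as required.

\section{Proof of Theorem \ref{thm:4} for cusp forms and weight one}
A real power series has at least as many sign changes among its coefficients as it has positive zeros inside its disc of convergence, by Descartes' rule \cite[Part V]{PS}. Since $g>0$ on $(0,1)$, only the first assertion of the theorem needs proof. Every form of weight $1/2$ is a unary theta series \cite{SS}, so $k\geqslant1$. In this section $F$ is a cusp form or has weight $1$. The remaining case is treated in Section 5.

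Both sections rest on the following lemma.

\begin{lem}\label{lem:sign}
Let $Y_j$ and $Z_j$ be random variables on a compact abelian group with Haar probability measure, the $Y_j$ being real. Suppose that $\|Y_j\|_2$ and $\|Z_j\|_4$ are bounded, that $\E[Y_jZ_j]=1$, and that
\[
\E[Y_j\chi]\to0\ \text{ for every character $\chi$},\qquad\E[Y_jZ_j\chi]\to0\ \text{ for every character $\chi\neq1$}.
\]
Then almost surely $Y_j>0$ for infinitely many $j$ and $Y_j<0$ for infinitely many $j$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the event that $Y_j\geqslant0$ for all $j\geqslant j_0$. Since $Y_j\to0$ weakly in $L^2$, we have $\|Y_j1_{\mathcal E}\|_1=\E[Y_j1_{\mathcal E}]\to0$. By H\"older's inequality,
\[
|\E[Y_jZ_j1_{\mathcal E}]|\leqslant\|Y_j1_{\mathcal E}\|_1^{1/2}\|Y_j\|_2^{1/2}\|Z_j\|_4\to0.
\]
On the other hand, $Y_jZ_j$ is bounded in $L^{4/3}$ and the characters span a dense subspace of $L^4$. So $Y_jZ_j\to1$ weakly, and $\E[Y_jZ_j1_{\mathcal E}]$ tends to the probability of $\mathcal E$. This probability is therefore zero. The other sign is symmetric.
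\end{proof}

We shall use two known facts. Let $\Phi=\sum\alpha_nq^n\neq0$ be a form of weight $k\geqslant1$ on $\Gamma_1(L)$, $4\mid L$, which is cuspidal or has weight $1$. Put $V(x)=x^k$ if $\Phi$ is cuspidal, and $V(x)=x\log2x$ otherwise.
\begin{itemize}
\item[(A)] We have $\alpha_n=o(n^{k/2})$, and $\sum_{1\leqslant n\leqslant x}|\alpha_n|^2\asymp V(x)$ for large $x$.

For cusp forms, both statements follow from the Rankin--Selberg formula $\sum_{n\leqslant x}|\alpha_n|^2\sim Cx^k$ \cite{Rankin,Selberg}, whose proof uses only the invariant function $y^k|\Phi|^2$ and applies in every weight. In the noncuspidal case, $\alpha_n\ll n^\varepsilon$ by \cite{DeS} and the formula for Eisenstein series. The second statement then comes from Parseval's formula, since \eqref{eq:farey} gives $\int_0^1|\Phi|^2d\xi\asymp y^{-1}\log(1/y)$.

\item[(B)] The form $\Phi$ is the sum of a unary theta series, which is zero unless $k=3/2$, and of finitely many simultaneous eigenforms of the Hecke operators $T(p^2)$, $p\nmid L$, with eigenvalues $O(p^{k-1})$. These eigenforms are cuspidal if $\Phi$ is.

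This is the bound of Deligne and Deligne--Serre \cite{Deligne,DeS}, combined in half-integral weight with the Shimura correspondence \cite{Shimura,Cipra}.
\end{itemize}
From now on $V$ is the function belonging to $G(wz)$. Note that $V(x/t)\leqslant t^{-k}V(x)$ for $1\leqslant t\leqslant x$. The next lemma is the only point in this section where we use that $F$ is not a theta series.

\begin{lem}\label{lem:sqfree}
There are $m_0\geqslant1$, $\delta>0$ and arbitrarily large $x$ such that
\[
\sum_{\substack{d\ \mathrm{squarefree}\\ \delta x<dm_0^2\leqslant x}}\tilde a_{dm_0^2}^2\geqslant\delta V(x).
\]
\end{lem}

\begin{proof}
Let $\Phi=\sum\alpha_nq^n$ be $G(wz)$ minus the theta series in (B). Then $\Phi\neq0$, and $\alpha_n=\tilde a_n$ outside finitely many square classes. So it suffices to prove the lemma for $|\alpha_n|^2$.

By the formula for $T(p^2)$, the coefficients $\alpha'_n$ of each eigenform in (B) satisfy
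\[
|\alpha'_{p^2n}|\ll p^{k-1}|\alpha'_n|+p^{2k-2}|\alpha'_{n/p^2}|\qquad(p\nmid L),
\]
the last term being absent if $p^2\nmid n$. With (A), this gives
\begin{equation}\label{eq:largep}
\sum_{1\leqslant n\leqslant x,\ p^2\mid n}|\alpha_n|^2\ll V(x)/p^2\qquad(p\nmid L).
\end{equation}

Now fix any prime $p$. The operator $U\colon\sum\alpha_nq^n\mapsto\sum\alpha_{p^2n}q^n$ acts on the finite-dimensional space $S_k(\Gamma_1(Lp))$, and on $M_1(\Gamma_1(Lp))$ in the noncuspidal case. All its eigenvalues have modulus less than $p^k$, since otherwise an eigenform would violate $\alpha_n=o(n^{k/2})$. Hence $\|U^j\Phi\|=o(p^{jk})$ as $j\to\infty$, for the norm given by $\|\Phi\|^2=\sup_{x\geqslant1}V(x)^{-1}\sum_{1\leqslant n\leqslant x}|\alpha_n|^2$. Therefore
\begin{equation}\label{eq:smallp}
\sum_{1\leqslant n\leqslant x,\ p^{2j}\mid n}|\alpha_n|^2\leqslant\|U^j\Phi\|^2p^{-2jk}V(x)=o(1)V(x)\qquad(j\to\infty),
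\end{equation}
uniformly in $x$.

Choose $p_0$ large, then $j$ large and $\delta$ small. By \eqref{eq:largep}, \eqref{eq:smallp} and (A), we can discard all $n$ divisible by $p^2$ with $p>p_0$, all $n$ divisible by $p^{2j}$ with $p\leqslant p_0$, and all $n\leqslant\delta x$, and still keep half of $\sum_{1\leqslant n\leqslant x}|\alpha_n|^2$ for large $x$. The remaining $n$ have the form $dm^2$, with $d$ squarefree and $m$ in a fixed finite set. The pigeonhole principle completes the proof, after decreasing $\delta$.
\end{proof}

\begin{lem}\label{lem:mean}
Put $E_M(x)=A_0(x)-\sum_{n\leqslant M}\tilde a_nB_{n,0}(x)$ and $\delta_M=\sum_{n>M}\tilde a_n^2n^{-k-1/2}$. Then $\delta_M\to0$, and
\[
\int_0^XE_M(x)^2\,dx\ll\delta_MX^{k+1/2}\qquad(X\geqslant X_0(M)),
\]
with an implied constant independent of $M$.
\end{lem}

\begin{proof}
By (A), $\delta_M$ is positive and tends to $0$. Let $G_M(z)=\sum_{n>M}\tilde a_ne(nz/w)$ and $y=1/X$. By \eqref{eq:laplace} and Plancherel's theorem,
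\[
\int_0^\infty E_M(x)^2e^{-4\pi xy}\,dx=\frac1{4\pi^2}\int_{-\infty}^\infty|z|^{-2k-2}|G_M(-1/z)|^2\,d\xi.
\]
For $|\xi|\leqslant2y$ we have $\operatorname{Im}(-1/z)\geqslant1/(5y)$, and this range contributes $o(1)$. For $|\xi|\geqslant1$ we have $|z|^{-k}|G_M(-1/z)|\leqslant|F(z)|+O_M(1)$. As $|F|$ is periodic, \eqref{eq:farey} shows that this range contributes $O(V(X))+O_M(1)=o(X^{k+1/2})$.

For $2y<|\xi|<1$, write $-1/z=s+it$. Then $|s|\geqslant1/2$, $|s|\asymp1/|z|$, $|ds/d\xi|\asymp|z|^{-2}$ and $t\geqslant ys^2$. The Hardy--Littlewood maximal theorem for $H^2$ gives
\[
\int_0^w\sup_{t\geqslant t_0}|G_M(s+it)|^2\,ds\ll\sum_{n>M}\tilde a_n^2e^{-4\pi nt_0/w}.
\]
Splitting into the intervals $j/2\leqslant|s|\leqslant(j+1)/2$, we see that the last range contributes
\[
\ll\sum_{j\geqslant1}j^{2k}\sum_{n>M}\tilde a_n^2e^{-\kappa nyj^2}\ll\delta_My^{-k-1/2}.\qedhere
\]
\end{proof}

We now construct the random model. For $\varepsilon>0$ and large $t$, put
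\begin{align*}
R_\varepsilon(t)&=t^{1/2-k}\sum_{n+h>t^2}a_ne^{-(n+h-t^2)/(2\varepsilon t)}\\
&=t^{1/2-k}\int_0^\infty\big(A_0(t^2+2\varepsilon ts)-A_0(t^2)\big)e^{-s}\,ds.
\end{align*}
This is a positive multiple of $\T_N(e^{-1/(2\varepsilon t)})$, where $N=\lfloor t^2-h\rfloor$. For $s\geqslant0$, the substitution $x=t^2+2\varepsilon ts$ and Lemma \ref{lem:mean} give, for large $T$,
\[
\frac1T\int_T^{2T}t^{1-2k}E_M(t^2+2\varepsilon ts)^2\,dt\ll\delta_M(1+\varepsilon s)^{k+1/2}.
\]
Apply Minkowski's inequality in $s$, and use \eqref{eq:bessel} and dominated convergence for the terms $n\leqslant M$. It follows that, in mean square on $[T,2T]$ as $T\to\infty$, the function $R_\varepsilon(t)$ is within $O_\varepsilon(\sqrt{\delta_M})$ of
\[
\operatorname{Re}\sum_{n\leqslant M}\gamma_n(\varepsilon)e^{i\omega_nt},\qquad
\gamma_n(\varepsilon)=C_0e^{-i\phi_0}\,\tilde a_nn^{-k/2-1/4}\frac{i\varepsilon\omega_n}{1-i\varepsilon\omega_n}.
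\]
The numbers $\omega_d$ with $d$ squarefree are linearly independent over $\mathbb Q$, and $\omega_{dm^2}=m\omega_d$. Let $t$ be uniform in $[T,2T]$ and let $T\to\infty$. By the Kronecker--Weyl theorem, any finite family of the $R_\varepsilon(t)$ converges jointly in distribution to the corresponding variables
\[
Y(\varepsilon)=\operatorname{Re}\sum_{d\ \mathrm{squarefree}}\ \sum_{m\geqslant1}\gamma_{dm^2}(\varepsilon)\zeta_d^m.
\]
Here the $\zeta_d$ are independent and uniform on the unit circle, and the series converges in $L^2$.

Let $x$ be as in Lemma \ref{lem:sqfree}, and let $\varepsilon=x^{-1/2}$. With $d$ running over the range in that lemma, put
\[
Z=\frac12\sum_d\overline{\gamma_{dm_0^2}(\varepsilon)}\,\zeta_d^{-m_0},\qquad\sigma^2=\E[Y(\varepsilon)Z]=\frac14\sum_d|\gamma_{dm_0^2}(\varepsilon)|^2.
\]
Since $|\gamma_n(\varepsilon)|^2\asymp\tilde a_n^2n^{-k-1/2}\min(1,n/x)$, Lemma \ref{lem:sqfree} and (A) give
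\[
\sigma^2\gg V(x)x^{-k-1/2}\gg\varepsilon,\qquad\E[Y(\varepsilon)^2]\ll V(x)x^{-k-1/2}\ll\sigma^2.
\]
Also $\E|Z|^4\leqslant2\sigma^4$ by independence. Each fixed Fourier coefficient of $Y(\varepsilon)$ is $O(\varepsilon)=o(\sigma)$. Finally, a character $\chi\neq1$ is a monomial in finitely many $\zeta_d$. For large $x$ none of these occurs in $Z$, so every monomial of $Z\chi$ involves at least two variables. Every monomial of $Y(\varepsilon)$ involves only one, and hence $\E[Y(\varepsilon)Z\chi]=0$.

Thus Lemma \ref{lem:sign} applies to $Y(\varepsilon)/\sigma$ and $Z/\sigma$ along a decreasing sequence $\varepsilon_j\to0$. Given $K$ and $\eta>0$, there is then an $l$ such that $Y(\varepsilon_1),\dots,Y(\varepsilon_l)$ has at least $K$ sign changes with probability greater than $1-\eta$. This is an open condition. So for large $T$ it holds for $R_{\varepsilon_1}(t),\dots,R_{\varepsilon_l}(t)$ on a proportion at least $1-\eta$ of $[T,2T]$. For such $t$ and $N=\lfloor t^2-h\rfloor$, the function $\T_N$ changes sign at least $K$ times in $(0,1)$. As $\eta$ is arbitrary, the other $N$ have density zero.

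\section{Proof of Theorem \ref{thm:4} for noncuspidal forms of weight $3/2$}
In this case the model lives on the profinite integers $\widehat\Z=\prod_p\Z_p$. For fixed $Q$, choose constants $C'_{u/v}$ so that
\[
f_Q(q)=\sum_{v\leqslant Q}\ \sum_{\substack{u\bmod v\\ \gcd(u,v)=1}}C'_{u/v}\big(1-e(-u/v)q\big)^{-3/2}
\]
has the same leading term as $f$ in \eqref{eq:farey} at each of these roots of unity. Then $f-f_Q=O_Q(y^{-3/4})$ on the arcs with $v\leqslant Q$, and $f_Q=O_Q(y^{-3/4})$ off them. An arc with $v>Q$ contributes $O(v^{-3}y^{-2})$ to $\int|f|^2d\xi$. Hence
\[
\int_0^1|f-f_Q|^2\,d\xi\ll y^{-2}/Q+O_Q(y^{-3/2}).
\]
The coefficient of $q^n$ in $(1-q)^{-3/2}$ is asymptotic to $\sqrt n/\Gamma(3/2)$. By Parseval's formula, there are therefore numbers $\gamma(r)$, $r\in\mathbb Q/\Z$, such that
\begin{equation}\label{eq:sing}
\limsup_{X\to\infty}\frac1{X^2}\sum_{n\leqslant X}\Big|a_n-\sqrt n\sum_{r=u/v,\ v\leqslant Q}\gamma(r)e(rn)\Big|^2\ll\frac1Q.
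\end{equation}
Here $\gamma(0)=0$. The number $v^{3/2}|\gamma(u/v)|$ depends only on $(u,v)$ modulo $L$, and is not always zero.

For $H\geqslant2$ put $x=e^{-1/H}$. Let $N$ be uniform in $(X,2X]$ and let $X\to\infty$. By \eqref{eq:sing} and Minkowski's inequality, any finite family of the numbers $N^{-1/2}x^{-N}\T_N(x)$ converges jointly in distribution to the real variables
\[
Y(H)=\sum_{r\in\mathbb Q/\Z}\gamma_H(r)e(r\mathsf n),\qquad\gamma_H(r)=\gamma(r)\frac{xe(r)}{1-xe(r)},
\]
where $\mathsf n$ is uniform in $\widehat\Z$. For $1\leqslant|u|\leqslant v/2$ we have $|\gamma_H(u/v)|\asymp|\gamma(u/v)|\min(v/|u|,H)$. So each fixed Fourier coefficient of $Y(H)$ is bounded as $H\to\infty$, and
\[
\E[Y(H)^2]\ll\sum_{v\leqslant H}\frac1v+\sum_{v>H}\frac H{v^2}\ll\log H.
\]

Fix coprime positive integers $u_0,v_0$ with $\gamma(u_0/v_0)\neq0$. Let $p$ run over the primes $p\equiv1\pmod{Lu_0}$ in $(H^{1/4},H^{1/2}]$, and let $m$ run over the integers $m\equiv v_0\pmod{Lu_0}$ in $[1,H^{1/8}]$. Then $r=u_0/(pm)$ is reduced and $|\gamma_H(r)|\asymp(pm)^{-1/2}$. Put
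\[
Z=\sum_pZ_p,\qquad Z_p=\sum_m\overline{\gamma_H\Big(\frac{u_0}{pm}\Big)}\,e\Big(-\frac{u_0\mathsf n}{pm}\Big).
\]
By Mertens' theorem for arithmetic progressions,
\[
\sigma^2=\E[Y(H)Z]=\sum_{p,m}\Big|\gamma_H\Big(\frac{u_0}{pm}\Big)\Big|^2\asymp\log H.
\]

Condition on the coordinates of $\mathsf n$ at the primes up to $H^{1/8}$. Then $Z_p$ depends only on $\mathsf n$ modulo $p$, so the $Z_p$ are independent. For large $H$ the residues $u_0m^{-1}$ modulo $p$ are distinct and nonzero. Hence the $Z_p$ have conditional mean zero, and their conditional variances sum to $\sigma^2$. Since $|Z_p|\ll p^{-1/2}H^{1/16}\leqslant1$, it follows that $\E|Z|^4\leqslant3\sigma^4+O(\sigma^2)$.

Finally, fix $s\neq0$ in $\mathbb Q/\Z$. For $r=u_0/(pm)$ and large $H$, the fraction $r-s$ stays away from the integers and has denominator $\gg_spm$. Thus
\[
\E[Y(H)Ze(s\mathsf n)]=\sum_r\overline{\gamma_H(r)}\gamma_H(r-s)\ll_s\sum_{p,m}(pm)^{-2}=o(1).
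\]
So Lemma \ref{lem:sign} applies to $Y(H)/\sigma$ and $Z/\sigma$ as $H\to\infty$ through the integers. The argument in the last paragraph of Section 4 now completes the proof of Theorem \ref{thm:4}.

\section{Proof of Corollaries \ref{cor:2} and \ref{cor:5}}
The three series $(q;q)_\infty^d$, $\varphi(-q)^d$ and $\psi(-q)^d$ give modular forms of weight $d/2$, with $h=d/24$, $0$ and $d/8$, and they tend to $0$ as $q\to1^-$. Their reciprocals have the following exponents:
\begin{itemize}
\item $c(n)=d$ for all $n$;
\item $c(n)=2d$ for odd $n$, and $c(n)=d$ for even $n$;
\item $c(n)=0$ for $n\equiv2\pmod4$, and $c(n)=d$ otherwise.
\end{itemize}
In each case $c(1)\geqslant2$ when $d\geqslant2$. The first form is cuspidal. The other two are not, since they grow like a constant times $(1+q)^{-d/2}$ as $q\to-1^+$. Corollary \ref{cor:2} follows from Theorem \ref{thm:1} and \eqref{eq:rec}.

The first assertion of Corollary \ref{cor:5} follows from Theorems \ref{thm:3}(i) and \ref{thm:4}. A unary theta series has weight $1/2$ or $3/2$, and is cuspidal in the latter case. So the theta series in our three families are exactly those of Euler and Gauss, with $d=1$, and Jacobi's series $(q;q)_\infty^3$. The remaining assertions follow from Theorems \ref{thm:3} and \ref{thm:4}.

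\section{Open problems}
Theorem \ref{thm:1} leaves open the case $c(1)=1$. We have also not treated products with poles at the cusps, or forms of arbitrary real weight. The points $N_i$ come from a maximization, and we know no closed formula for them and no combinatorial interpretation of the corresponding sums.

Theorem \ref{thm:4} shows that the only forms for which every truncation can be definite are theta series and noncuspidal forms of weight at least $2$. The second class is a natural place to look for new explicit identities, beginning with $\varphi(-q)^8$.

Let $F$ be a cusp form that is not a theta series, and let $c(1)\geqslant2$. We have proved that the number of definite $N\leqslant X$ is $\gg\sqrt X$ and is $o(X)$. A heuristic suggests the true order. For $1-q\geqslant N^{-1/2}$, the tail $\T_N(q)$ should resemble a power series with independent random coefficients. By the theory of random polynomials without real zeros \cite{DPSZ,PSch}, such a series should keep its sign on $(0,1-1/H)$ with probability $H^{-3/16+o(1)}$. Taking $H=\sqrt N$ leads to the following conjecture, which has not been tested numerically.

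\begin{conj}
The number of $N\leqslant X$ for which
\[
\sum_{j=0}^N\tau(j+1)\,p_{24}(n-j)\geqslant0\qquad\text{for all $n\geqslant1$}
\]
is $X^{29/32+o(1)}$.
\end{conj}

\end{document}
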